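\documentclass[12pt]{article}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\A{\mathscr{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\tr{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp Dimension of the Global Attractor\\
for Weakly Damped Forced KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}\quad
We count the degrees of freedom of the Korteweg-de Vries equation with
damping $\gamma u$ and force $f$, on the line and on circles of arbitrary
length. We prove that the fractal dimension of the global attractor is at
most $C\gamma^{-3}\|f\|_{L^2}^2$, with an absolute constant $C$, and that
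this order is attained on the line and on all sufficiently long circles. We
also bound the topological entropy, and we give polynomial bounds for forces
in Sobolev spaces of negative index. The main step is an inequality which
controls the growth of volumes under the linearized flow by the space-time
$L^2$ norms of the solution and of the force.}

\medskip
\noindent{\small{\bf Keywords:} Korteweg-de Vries equation, attractor,
fractal dimension, Miura transform, modified energy.}

\medskip
\noindent{\small{\bf MR(2020) Subject Classification:}\quad 35Q53, 35B41,
37L30}

\section{Introduction}

This paper concerns the size of the global attractor of the equation
\begin{equation}\label{KdV}
\partial_tu+\partial_x^3u+\frac12\partial_xu^2+\gamma u=f,\qquad x\in X .
\end{equation}
Here $u$ and $f=f(x)$ are real, $\gamma>0$, and $X$ is either the circle
$\T_L=\R/L\Z$ or the line, in which case we put $L=\infty$. On a circle, $u$
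and $f$ are taken with zero mean. We write $S(t)$ for the solution map.

The existence of the attractor is well understood. For $f\in L^2$, there is a
global attractor $\A$ in $L^2$, and it is compact in $H^3$. This is due to
Goubet \cite{Goubet} on the circle and to Goubet and Rosa \cite{GR} on the
line. On the circle, Tsugawa \cite{Ts} and Yang \cite{Y} lowered the
regularity of the initial data to $H^s$ with $s>-\frac38$ and
$s\geq-\frac12$ respectively. Recently Shan \cite{Sh} showed that the same
set $\A$ attracts a multivalued semiflow in $H^{-1}$. Li and Wu \cite{LW}
allowed the force to be rough as well: for $f\in H^s$, $-\frac12<s<0$, they
obtained a global attractor in $H^s$ which is compact in $H^{s+3}$.

Much less is known about the size of $\A$. Ghidaglia \cite{Gh} proved that its
dimension is finite on the circle, for regular forces, and Wang and Huang
\cite{WH} proved finiteness on the line; see \cite{AATW} for the KdV-Burgers
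equation. Two-sided estimates are known for the Navier-Stokes equations
\cite{BV,Te} and for damped wave equations \cite{IKZ}. To our knowledge,
the correct order has not been found for (\ref{KdV}) in any setting.

The equation is invariant under
$(u,f,\gamma,L)\mapsto(\mu^2u(\mu x,\mu^3t),\mu^5f(\mu x),\mu^3\gamma,L/\mu)$.
The role of the Grashof number is therefore played by the invariant
quantities
$$
G_s=\gamma^{-\frac32-\frac s3}
\big\|(\gamma^{\frac23}-\partial_x^2)^{\frac s2}f\big\|_{L^2},
\qquad\mbox{in particular}\quad G_0=\gamma^{-\frac32}\|f\|_{L^2}.
$$
We show that the largest possible dimension is of order exactly $G_0^2$.

The difficulty is that the linearized equation has no smoothing. In its $L^2$
identity there appears the multiplication by $u_x$, which is not a compact
operator, while the quantity with the right size on $\A$ is only
$\|u\|_{L^2}$. In Section 3 we divide space-time into boxes of size
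$\rho\times\rho^3$, on each of which the scale-invariant integral
$\iint u^2$ is small. We show that the number of small boxes is controlled by
$\iint u^2$, with no logarithmic loss, and we construct a Miura transform
whose spectral parameter follows the size of the boxes. In Section 4 we use
this transform to build a modified energy for the linearized equation. Its
time derivative is of trace class on every box, and each box contributes a
bounded amount to the logarithm of any volume. The dimension estimates follow
in Section 5.

Several ideas are borrowed. We use the volume method of Constantin, Foias and
Temam \cite{CFT,Te}, with a metric depending on the solution as in
\cite{Gh}. Multilinear corrections of an energy are familiar from the
I-method \cite{CKSTT,LW}. The Miura transform \cite{Mi} was used for $H^{-1}$
bounds in \cite{KPST,BK}. The covering is modelled on Rozenblum's method of
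counting eigenvalues \cite{Ro}, and Lemma \ref{hole} is an instance of
Widman's hole-filling \cite{Wi}. Lower bounds by unstable manifolds go back
to Babin and Vishik \cite{BV}.

\medskip
{\bf Notations.} The constants in $\lesssim$ and $\sim$ are absolute. In
particular they never depend on $\gamma,f,L$ or $s$. We write $\|\cdot\|_p$
for the $L^p$ norm in $x$, and $\D=\partial_t+\partial_x^3$. The projections
to the frequencies $|\xi|\leq N$ and $|\xi|>N$ are $P_N$ and $Q_N$. The
Hausdorff and fractal (upper box-counting) dimensions $\dim_H\leq\dim_F$
refer to the $L^2$ metric, and $h_{\rm top}$ is the topological entropy of
$S(1)$. A subset of $H^2$ is called invariant if it is a union of orbits of
solutions $u\in C(\R;H^2)$. For a bounded operator $W$ on a Hilbert space,
$\omega_d(W)=\|\wedge^dW\|$ is the largest factor by which $W$ expands
$d$-dimensional volumes.

\medskip
Our main result is the following.

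\begin{thm}\label{main}
There is an absolute constant $C$ with the following properties.

{\rm(i)} For all $0<L\leq\infty$, $\gamma>0$ and $f\in L^2(X)$, the global
attractor of (\ref{KdV}) satisfies
$$
\dim_F\A\leq C\,\frac{\|f\|_{L^2}^2}{\gamma^3},\qquad
h_{\rm top}(\A)\leq C\,\frac{\|f\|_{L^2}^2}{\gamma^2}.
$$

{\rm(ii)} For all $\gamma>0$, $G\geq C$ and
$CG^2\gamma^{-1/3}\leq L\leq\infty$, there is a smooth $f$ such that
$$
\frac{\|f\|_{L^2}^2}{\gamma^3}\leq G^2,\qquad \dim_H\A\geq C^{-1}G^2 .
$$
\end{thm}

Since $\gamma$ is arbitrary in (ii), the supremum of $\dim\A$ over all
$(\gamma,f)$ with $G_0\leq G$ is comparable to $G^2$ for large $G$, on the
line and on each fixed circle. Part (i) is the case $s=0$ of the next theorem,
which also applies to the attractors of \cite{LW}.

\begin{thm}\label{rough}
Let $-1\leq s\leq0$, $f\in H^s(X)$, and let $\A$ be a compact invariant
subset of $H^2(X)$. Put $\G=G_s^2+G_s^{6/(3+2s)}$. Then
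$\dim_F\A\lesssim\G$ and $h_{\rm top}(\A)\lesssim\gamma\G$.
\end{thm}

We do not claim that the bound is optimal when $s<0$, or when $\gamma$ and
$L<\infty$ are fixed and $G_0\to\infty$.

The upper bounds come from an inequality for the KdV equation with an
arbitrary time-dependent force. We state it in the normalization $q=-u/6$.
The function $g$ below is needed only when $s<0$.

\begin{thm}\label{volume}
There are absolute constants $C_0\geq1$ and $0<c_0\leq1$ such that the
following holds. Let $\lambda>0$ and $\lambda L^3\geq1$. Let
$q\in C(\R;H^2)$ and $F\in C(\R;L^2)$ be bounded, let $g\in H^2(X)$ satisfy
$\lambda^{-2/3}\|g\|_\infty+\lambda^{-1}\|g_x\|_\infty\leq c_0$, and suppose
that
\begin{equation}\label{q}
\D q-6qq_x=F+g_{xxx}.
\end{equation}
Let $W(T)$ be the map $w(0)\mapsto w(T)$ of the equation $\D w=6(qw)_x$ in
$H^{-2}$. Then for all $T>0$ and $d\geq1$,
\begin{align*}
\log\omega_d(W(T))\leq{}&C_0\int_{-1/\lambda}^{T+1/\lambda}\!\!\int_X
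\big(q^2+\lambda^{-2}F^2+\lambda^{-\frac43}g_{xx}^2\big)\,dxdt\\
&+C_0\lambda T\min\{d,\lambda^{\frac13}L\}+C_*d,
\end{align*}
where $C_*$ depends only on $\lambda$ and on an upper bound for
$\sup_t(\|q\|_2+\|F\|_2)+\|g_{xx}\|_2$.
\end{thm}

\section{Trace Norms and Preliminary Estimates}

We shall use the elementary identities
\begin{gather}
\D(\phi\psi)=\phi\D\psi+\psi\D\phi+3(\phi_x\psi_x)_x,\label{Leib}\\
\frac d{dt}\int P\phi^2\,dx
=\int\big((\D P)\phi^2-3P_x\phi_x^2+2P\phi\,\D\phi\big)\,dx,\label{Kato}
\end{gather}
and Miura's identity
\begin{equation}\label{Miura}
\D p-6pp_x=(\partial_x+2m)(\D m-6m^2m_x)\qquad\mbox{for } p=m_x+m^2 .
\end{equation}

The adjoint of the linearized equation in Theorem \ref{volume} is
\begin{equation}\label{v}
\D v=6qv_x .
\end{equation}
By the energy estimate
$\big|\frac d{dt}\|v\|_{H^2}^2\big|\leq C\|q\|_{H^2}\|v\|_{H^2}^2$, it has a
unique solution in $L^\infty_{loc}(\R;H^2)\cap C(\R;H^1)$ for data in $H^2$
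at any time. Let $Y:v(T)\mapsto v(0)$. The operator $W(T)$ on
$H^{-2}=(H^2)^*$ is the dual of $Y$, so that $\omega_d(W(T))=\omega_d(Y)$.

For a bilinear form $E$ on a product of two Hilbert spaces, $\|E\|_\tr$
denotes the trace norm of the associated operator. We write $E[v]=E(v,v)$.
The product of two linear functionals has trace norm equal to the product of
their norms, and we estimate integrals of such products by the triangle
inequality. Composition with a bounded operator in either argument multiplies
the trace norm by at most the norm of that operator. Finally,
$\sum_j|E[e_j]|\leq\|E\|_\tr$ for every orthonormal family $\{e_j\}$.

Let $I=(-1,1)$. For functions in $C_c^\infty(I)$ we define
$$
\Lambda(a_1,a_2;\phi_1,\phi_2)=\int_\R\int_0^\infty\!\!\int_0^\infty
a_1(x)\,a_2(x+\alpha+\beta)\,\phi_1(x+\alpha)\,\phi_2(x+\beta)
\,d\alpha d\beta dx .
$$
Let $D_1,\dots,D_4$ denote differentiation of $a_1,a_2,\phi_1,\phi_2$
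respectively, and let $\Lambda[p]$ be the result of applying a polynomial
$p(D_1,\dots,D_4)$ to the arguments. On the integrand,
$$
\partial_x=D_1+D_2+D_3+D_4,\qquad \partial_\alpha=D_2+D_3,\qquad
\partial_\beta=D_2+D_4 .
$$
Hence $\Lambda[p]$ depends only on $p$ modulo $\partial_x$, and
\begin{equation}\label{bdry}
\Lambda[\partial_\alpha]=-\iint_{x<y}(a_1\phi_1)(x)\,(a_2\phi_2)(y)\,dxdy,
\qquad
\Lambda[\partial_\alpha\partial_\beta]=\int a_1a_2\phi_1\phi_2\,dx .
\end{equation}
The form $\Lambda$ is symmetric in $\phi_1,\phi_2$, and
$\Lambda[\partial_\beta]$ is obtained from $\Lambda[\partial_\alpha]$ by
exchanging them. Modulo $\partial_x$ we have
$\sum D_j^3=-3\partial_\alpha\partial_\beta(D_3+D_4)$. Thus for
time-dependent $a,\phi$,
\begin{equation}\label{dLambda}
\begin{split}
\frac d{dt}\Lambda(a,a;\phi,\phi)={}&3\int a^2(\phi^2)_x\,dx
+\Lambda(\D a,a;\phi,\phi)\\
&+\Lambda(a,\D a;\phi,\phi)+2\Lambda(a,a;\D\phi,\phi).
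\end{split}
\end{equation}

\begin{lem}\label{quad}
Let $p$ be a monomial of degree $k$ in $D_1,\dots,D_4$. As a bilinear form in
$(\phi_1,\phi_2)$, $\Lambda[p]$ has trace norm
$\lesssim\|a_1\|_2\|a_2\|_2$ on $L^2(I)\times L^2(I)$ if $k=0$, on
$L^2(I)\times H_0^1(I)$ if $k\leq1$, and on $H^1_0(I)\times H_0^1(I)$ if
$k\leq2$.
\end{lem}

\begin{proof}
Let $k=0$. We take $y=x+\alpha$ as a variable and apply Fourier inversion to
$\phi_2$. This gives
$$
\Lambda=\frac1{2\pi}\int_\R\widehat{\phi_2}(\xi)
\int_I\phi_1(y)e^{-i\xi y}A_1(y,\xi)A_2(y,\xi)\,dy\,d\xi,
$$
where $A_1=\int_{-1}^ya_1e^{i\xi x}dx$ and $A_2=\int_y^1a_2e^{i\xi x}dx$. The
functional $\phi_2\mapsto\widehat{\phi_2}(\xi)$ has norm $\sqrt2$ on
$L^2(I)$. Since $H^{1/4}(I)\subset L^4(I)$, we get
$$
\|\Lambda\|_\tr\lesssim\int_\R\|A_1(\cdot,\xi)\|_{H^{1/4}(I)}
\|A_2(\cdot,\xi)\|_{H^{1/4}(I)}\,d\xi .
$$
The case $k=0$ follows, because Plancherel's identity in $\xi$ gives
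$$
\int_\R\|A_j(\cdot,\xi)\|_{H^{1/4}(I)}^2\,d\xi\lesssim\|a_j\|_2^2
+\iiint_{-1<y<x<y'<1}\frac{a_j(x)^2}{(y'-y)^{3/2}}\,dydy'dx
\lesssim\|a_j\|_2^2 .
$$

Let $k=1$. Modulo $\partial_x$, $p$ is a linear combination of
$D_4,\partial_\alpha,\partial_\beta$. The form $\Lambda[D_4]$ is covered by
the first case. By (\ref{bdry}), each of the other two is an integral in $y$
of forms $a_j(y)\phi_2(y)\int_{I_y}a_{3-j}\phi_1\,dx$, where $I_y$ is an
interval. These have rank one and norm $\lesssim|a_j(y)|\,\|a_{3-j}\|_2$ on
$L^2\times H^1_0$. By symmetry, $\Lambda[\partial_\alpha]$ and
$\Lambda[\partial_\beta]$ obey the same bound on $H_0^1\times L^2$.

Let $k=2$. Modulo $\partial_x$ we may take $\partial_\alpha,D_3,D_4$ as
independent variables. As $\partial_\beta=\partial_\alpha-D_3+D_4$, the
products
$$
D_3D_4,\quad\partial_\alpha D_3,\quad\partial_\alpha D_4,\quad
\partial_\beta D_3,\quad\partial_\beta D_4,\quad\partial_\alpha\partial_\beta
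$$
span the homogeneous quadratic polynomials. The first five are covered by the
previous cases. By (\ref{bdry}), the last has trace norm
$\lesssim\|a_1a_2\|_1$.
\end{proof}

\section{Local Scale and Miura Transform}

In this section and the next we prove Theorem \ref{volume}. By scaling we
take $\lambda=1$, so that $L\geq1$. The resulting change of the $H^2$ norm is
absorbed in $C_*d$.

We may also assume that $q,F,g$ are smooth, with all derivatives in
$L^\infty_tL^2_x$. Indeed, mollify $q$ and $g$, and define the new $F$ by
(\ref{q}). The three approximations are uniformly bounded and converge in
$C_{loc}(\R;H^2)$, $H^2$ and $C_{loc}(\R;L^2)$ respectively. The
corresponding solutions of (\ref{v}) converge in $L^2$ and are bounded in
$H^2$, so the operators $Y$ converge weakly. This suffices, since
$\omega_d(Y)$ is the supremum of $\det\langle Ye_j,e_k'\rangle$ over pairs of
orthonormal families, and hence is lower semicontinuous.

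Functions on $\T_L$ are regarded as periodic functions on $\R$. For $z=(x,t)$
let $|z|=\max\{|x|,|t|^{1/3}\}$, and let $B(z,\rho)$ be the balls of this
metric. We write $I(x,\rho)=(x-\rho,x+\rho)$ and
$$
\E(z,\rho)=\iint_{B(z,\rho)}(q^2+\rho^6F^2+\rho^4g_{xx}^2),\qquad
e=q^2+F^2+g_{xx}^2 .
$$
The quantity $\E$ is invariant under the scaling of (\ref{q}), and it is
monotone under inclusion of balls. For a small absolute constant $\epsilon$,
which will be fixed in Proposition \ref{Mi}, we define the local scale
$$
R(z)=\sup\{0<\rho\leq1:\E(z,\rho)\leq\epsilon\}.
$$
Monotonicity gives $|R(z)-R(z')|\leq|z-z'|$. Moreover
$\E(z,\rho)\leq4\rho^3\sup_t\int_Xe\,dx$ for $\rho\leq1$. Hence
$R\geq R_*>0$, where $R_*$ depends only on the quantities allowed in $C_*$.

\subsection{A Bound at Fixed Time}

For an interval $J$ put $[q]_J=|J|^{1/2}\min\{\|h\|_{L^2(J)}:h_x=q\}$. This
is a scale-invariant local $H^{-1}$ norm, and it increases with $J$.

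\begin{lem}\label{reg}
There are absolute constants $C_1,\epsilon_0>0$ such that, for
$\epsilon\leq\epsilon_0$ and all $z=(x,t)$, $\rho>0$,
\begin{equation}\label{epsreg}
\E(z,\rho)\leq\epsilon\quad\Longrightarrow\quad
[q(t)]_{I(x,\rho/4)}\leq C_1\sqrt\epsilon .
\end{equation}
\end{lem}

\begin{proof}
We first prove a conditional estimate: if $[q(t)]_I\leq\delta$ for all
$|t|<1$, where $\delta$ is a small absolute constant, then
\begin{equation}\label{cond}
[q(0)]_{I(0,1/2)}\leq C_1\,\E(0,1)^{1/2}.
\end{equation}
In its proof all norms are taken on $I$. Fix $\theta\in C_c^\infty(I)$ with
$\theta\geq0$, $\int\theta=1$, and let $\partial^{-1}$ denote the primitive
orthogonal to $\theta$. Then $\|\partial^{-1}q\|_2\lesssim[q]_I$ and
$\|\partial^{-1}\phi\|_\infty\leq\|\phi\|_1$. By contraction,
$m=\partial^{-1}(q-m^2)$ has a solution with $\|m\|_2\lesssim\delta$, which
is smooth in $(x,t)$. From $m_x=q-m^2$ and $\|m\|_\infty\lesssim\|m_x\|_2$ we
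obtain $\|m\|_{H^1}\lesssim\|q\|_2$.

Let $r=\D m-6m^2m_x$. Since $\int\theta m_t=0$, we have
$|\int\theta r|=|\int(2\theta_xm^3-\theta_{xxx}m)|\lesssim\|q\|_2$. By
(\ref{Miura}), $r=\int\theta r+\partial^{-1}(F+g_{xxx}-2mr)$. The last term
can be absorbed, so $\|r\|_2\lesssim\|q\|_2+\|F\|_2+\|g_{xx}\|_2$. Now we
multiply
$$
\D(m^2)=3(m_x^2+m^4)_x+2mr
$$
by a cutoff function which is supported in $B(0,1)$ and equals $1$ on
$B(0,\frac12)$, and we integrate over $t<0$. As
$\|m\|_4^4\leq\|m\|_2^2\|m\|_\infty^2\lesssim\|q\|_2^2$, we find
$\int_{-1/2}^{1/2}m(x,0)^2dx\lesssim\E(0,1)$. Together with $q=m_x+m^2$, this
gives (\ref{cond}).

We now argue by induction on the scale. Since
$[q]_J\leq|J|^{3/2}\|q\|_{L^2(J)}$, (\ref{epsreg}) holds for all $z$ when
$\rho$ is small. Suppose that it holds for radii at most $\rho/2$, and let
$\E(z,\rho)\leq\epsilon$. Every $(x',t')\in B(z,\rho/2)$ then satisfies
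$[q(t')]_{I(x',\rho/8)}\leq C_1\sqrt\epsilon$. We cover $I(x,\rho/2)$ by a
bounded number of such intervals, consecutive ones overlapping by half, and
compare the constants of integration on the overlaps. This yields
$[q(t')]_{I(x,\rho/2)}\lesssim C_1\sqrt\epsilon$ for $|t'-t|<(\rho/2)^3$. If
$\epsilon_0$ is small, we may apply (\ref{cond}), rescaled to $B(z,\rho/2)$,
and we obtain (\ref{epsreg}).
\end{proof}

\subsection{The Miura Transform}

We need partitions of unity adapted to $R$. Given $0<\sigma\leq\frac1{10}$,
choose a maximal family of points $z_i=(x_i,t_i)\in X\times\R$ for which the
balls $B(z_i,\rho_i/8)$, $\rho_i=\sigma R(z_i)$, are disjoint. Since $R$ is
Lipschitz, the balls $B(z_i,\rho_i/2)$ cover $X\times\R$, the balls
$B_i=B(z_i,\rho_i)$ have bounded overlap, and $|R/R(z_i)-1|\leq\frac1{10}$ on
$B_i$. Normalizing a family of bump functions, we get
\begin{equation}\label{partition}
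\chi_i\in C_c^\infty(B_i),\qquad\sum_i\chi_i^4=1,\qquad
|\partial_x^j\partial_t^k\chi_i|\leq C_{jk}\rho_i^{-j-3k}.
\end{equation}
The overlap and the constants $C_{jk}$ are independent of $\sigma$ and
$\epsilon$.

Take first $\sigma=\frac1{10}$ and put $\ell=c\sum_iR(z_i)\chi_i^4$,
$\kappa=1/\ell$. For a small absolute $c$,
\begin{equation}\label{kappa}
\ell\sim R,\qquad\ell\leq R/4,\qquad|\ell_x|\leq1/8,\qquad
|\partial_x^j\partial_t^k\kappa|\leq C_{jk}\kappa^{1+j+3k}.
\end{equation}
At a fixed time we write $J_x=I(x,\ell(x))$. We define
$V_0=\kappa_x+\kappa^2$ and $V=V_0-g$. As $\kappa\geq1$,
\begin{equation}\label{V}
|V|\lesssim\kappa^2,\qquad|V_x|\lesssim\kappa^3,\qquad
|V_{xx}|\lesssim\kappa^4+|g_{xx}|,\qquad|V_t|+|\D V_0|\lesssim\kappa^5 .
\end{equation}
Let $F_*=e^{-|x|}\ast|F|$, the convolution being in $x$. Then
$\|F_*\|_2\leq2\|F\|_2$.

\begin{prop}\label{Mi}
Let $\epsilon$ be a sufficiently small absolute constant and
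$c_0=\sqrt\epsilon$. There is a smooth function $m$ on $X\times\R$, with
bounded derivatives, such that
\begin{equation}\label{m}
m_x+m^2=q+V,\qquad\int_{J_x}m^2\lesssim\kappa(x).
\end{equation}
Moreover, $U=m^2-V$ and $r=\D m-6Um_x$ satisfy
\begin{equation}\label{r}
r_x+2mr=F+\D V_0-6UV_x,\qquad|r|\lesssim\kappa^4+F_* .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and let $\tau(x)=\int_0^x\kappa$. By (\ref{kappa}),
$\kappa(y)\leq\kappa(x)e^{|\tau(x)-\tau(y)|/8}$, and $J_y$ contains all
points at which $|\tau-\tau(y)|\leq\frac12$. Splitting the line into
intervals on which $\tau$ increases by $\frac12$, we see that for $k=1,4$,
\begin{equation}\label{kernel}
\int_{-\infty}^xe^{\tau(y)-\tau(x)}|\phi(y)|\,dy\lesssim
\kappa(x)^k\,\sup_y\,\kappa(y)^{-k}\int_{J_y}|\phi| .
\end{equation}

We look for $m=\kappa+n$, so that $n_x+2\kappa n=q-g-n^2$. Thus we solve
$$
n=K(q-g-n^2),\qquad
K\phi(x)=\int_{-\infty}^xe^{2\tau(y)-2\tau(x)}\phi(y)\,dy,
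$$
in the norm $\|n\|_*=\sup_x\ell(x)^{1/2}\|n\|_{L^2(J_x)}$. By (\ref{kernel})
with $k=1$ and $\|\kappa\|_*\lesssim1$, we have
$\|K(n_1n_2)\|_*\lesssim\|n_1\|_*\|n_2\|_*$ and
$\|Kg\|_*\lesssim\sqrt\epsilon$.

To estimate $Kq$, let $\tau(y_j)=j/2$ and take a partition of unity
$\theta_j\in C_c^\infty(J_{y_j})$ with $|\theta_j'|\lesssim\kappa$. By Lemma
\ref{reg}, $q$ has a primitive $h_j$ on $J_{y_j}$ with
$\ell(y_j)^{1/2}\|h_j\|_2\lesssim\sqrt\epsilon$. For $h=\sum\theta_jh_j$ we
have
$$
Kq=h-K\Big(2\kappa h+\sum_j\theta_j'h_j\Big),
$$
and (\ref{kernel}) gives $\|Kq\|_*\lesssim\sqrt\epsilon$.

Hence the contraction principle gives a unique small solution, with
$\|n\|_*\lesssim\sqrt\epsilon$. By uniqueness it is periodic if $L<\infty$.
Since $1\leq\kappa\lesssim R_*^{-1}$, the norms $\|\cdot\|_*$ at different
times are equivalent. The implicit function theorem and the differential
equation for $n$ then show that $n$ is smooth with bounded derivatives. This
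proves (\ref{m}).

Next, (\ref{Miura}) with $p=q+V$ gives
$$
(\partial_x+2m)(\D m-6m^2m_x)=F+\D V_0-6(qV)_x-6VV_x .
$$
We add $(\partial_x+2m)(6Vm_x)=6V(q+V)_x+6V_xm_x$ and use $q=U+m_x$. This is
the equation in (\ref{r}). For $y<x$ we have
$\int_y^x|n|\lesssim\sqrt\epsilon\,(1+\tau(x)-\tau(y))$, and so
$\exp(-2\int_y^xm)\lesssim e^{\tau(y)-\tau(x)}\leq e^{y-x}$. As $r$ is
bounded, we may integrate its equation from $-\infty$. By (\ref{V}) and
(\ref{m}), $\int_{J_y}|\D V_0-6UV_x|\lesssim\kappa(y)^4$. The bound on $r$
now follows from (\ref{kernel}) with $k=4$.
\end{proof}

From now on $\epsilon$ is fixed.

\subsection{The Number of Small Boxes}

The number of small boxes is comparable to $\iint_{\{R<1\}}R^{-4}$. For a
general function $q$, this is not bounded by $\iint e$: a concentration at
one point produces boxes at every larger scale. The equation excludes this.

\begin{lem}\label{hole}
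There is an absolute $c_1>0$ such that $\E(z,\rho)\geq\epsilon$ implies
$\E(z,2\rho)\geq(1+c_1)\E(z,\rho)$.
\end{lem}

\begin{proof}
By scaling let $z=0$, $\rho=1$, and put $\Omega=B(0,2)\setminus B(0,1)$. Then
$$
\Delta\equiv\E(0,2)-\E(0,1)\geq\iint_\Omega q^2+\iint_{B(0,2)}(F^2+g_{xx}^2).
$$
Take $\phi\in C_c^\infty(B(0,2))$ with $\phi=x$ on $B(0,1)$. By (\ref{q}),
$$
3\iint q^2\phi_x=\iint(q\,\D\phi+F\phi-g_{xx}\phi_x).
$$
On $B(0,1)$ we have $\phi_x=1$ and $\D\phi=0$. Therefore
$\E(0,1)\lesssim\Delta+\Delta^{1/2}$, and so
$\Delta\gtrsim\min\{\E(0,1),\E(0,1)^2\}\geq\epsilon\,\E(0,1)$.
\end{proof}

\begin{prop}\label{count}
For every $T>0$,
$$
\int_0^T\!\!\int_{\{x\in X:R<1\}}R^{-4}\,dxdt\lesssim
\int_{-1}^{T+1}\!\!\int_Xe\,dxdt .
$$
\end{prop}

\begin{proof}
Let $\Psi(a)=1/a$ for $a>\epsilon$ and $\Psi(a)=0$ otherwise. If
$2^{-k-1}\leq R(z)<2^{-k}$ with $k\geq0$, then
$\epsilon<\E(z,2^{-k})\leq\iint_{B(z,2^{-k})}e$. Hence on $\{R<1\}$,
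$$
R(z)^{-4}\leq16\sum_{k\geq0}2^{4k}\,\Psi(\E(z,2^{-k}))
\iint_{B(z,2^{-k})}e(z')\,dz' .
$$
We integrate in $z$, and in the $k$-th term we substitute
$z=z'+(2^{-k}\zeta_1,2^{-3k}\zeta_2)$ with $|\zeta|<1$. It then suffices to
prove that, for every $z'$,
\begin{equation}\label{sum}
\iint_{|\zeta|<1}\sum_{k\geq0}\Psi(\E_k)\,d\zeta\lesssim1,\qquad
\E_k=\E\big(z'+(2^{-k}\zeta_1,2^{-3k}\zeta_2),2^{-k}\big).
\end{equation}
By monotonicity, $\E(z',(1-|\zeta|)2^{-k})\leq\E_k\leq\E(z',2^{1-k})$. If the
sum is not zero, let $k_0$ be the largest $k$ with $\E_k>\epsilon$. Let $l$
be the least integer with $2^l(1-|\zeta|)\geq2$. For $k=k_0-l-j$ with
$j\geq0$, Lemma \ref{hole} gives
$$
\E_k\geq\E(z',2^j2^{1-k_0})\geq(1+c_1)^j\epsilon .
$$
Thus the sum in (\ref{sum}) is
$\lesssim 1+l\lesssim1+\log\frac1{1-|\zeta|}$, which is integrable.
\end{proof}

\section{Growth of Volumes}

\subsection{The Modified Energy}

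For $v\in H^2(X)$ we define, at each time,
$$
\nu=v_x-2mv,\qquad\N[v]=\int_X(\nu_x^2+\kappa^2\nu^2+\kappa^4v^2)\,dx .
$$
Let $v$ be a solution of (\ref{v}) in $H^\infty$, and let
$\mathcal L=\D-6U\partial_x$. Then $\mathcal Lv=6m_xv_x$ and $\mathcal Lm=r$.
By (\ref{Leib}),
$$
\mathcal Lv_x=6(m_xv_x)_x+6U_xv_x,\qquad
\mathcal L(mv)=rv+6mm_xv_x+3(m_xv_x)_x .
$$
Hence $\mathcal L\nu=-6V_xv_x-2rv$, that is,
\begin{equation}\label{nu}
\D\nu=6U\nu_x-6V_x\nu-bv,\qquad b=12mV_x+2r .
\end{equation}
The gain is that $U$ is one derivative smoother than the coefficient $q$ in
(\ref{v}).

Let $P=2m^2-6V$. For a constant $K_1$ to be chosen, the first modified energy
is
$$
H^0[v]=\int_X(\nu_x^2+P\nu^2+K_1\kappa^4v^2)\,dx .
$$
By (\ref{nu}), (\ref{Leib}) and (\ref{Kato}),
\begin{align*}
\frac d{dt}\int\nu_x^2&=\int(6U_x-12V_x)\nu_x^2+6V_{xxx}\nu^2-2(bv)_x\nu_x,\\
\frac d{dt}\int P\nu^2&=\int-3P_x\nu_x^2
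+\big(\D P-6(PU)_x-12PV_x\big)\nu^2-2Pb\,v\nu,\\
\D P&=6(m_x^2)_x+24Umm_x+4mr-6V_t-6V_{xxx}.
\end{align*}
The terms with $\nu_x^2$ cancel, and so do those with $V_{xxx}$. Using
$v_x=\nu+2mv$ in $(bv)_x$, we obtain
\begin{equation}\label{dH0}
\frac d{dt}H^0[v]=-6\int m_x^2(\nu^2)_x\,dx+\int Z[v]\,dx,
\end{equation}
where
\begin{gather*}
Z[v]=p_1\nu^2+p_2v\nu+p_3v\nu_x
+K_1\big(\D(\kappa^4)v^2-3(\kappa^4)_xv_x^2+12\kappa^4qvv_x\big),\\
p_1=24Umm_x+4mr-6V_t-6(PU)_x-12PV_x+b_x,\\
p_2=-2Pb,\qquad p_3=-2(b_x+2mb).
\end{gather*}

The first term in (\ref{dH0}) cannot be estimated, since we control $m_x^2$
only in $L^1$. We remove it by a second correction. Take the partition
(\ref{partition}) with a new small $\sigma$, leaving $\kappa$ and $m$
unchanged, and put $I_i=I(x_i,\rho_i)$. At time $t$, sums over $i$ run over
the boxes with $|t-t_i|<\rho_i^3$. Define
$$
H[v]=H^0[v]+2\sum_i\Lambda(a_i,a_i;\phi_i,\phi_i),\qquad
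a_i=\chi_im_x,\quad\phi_i=\chi_i\nu .
$$
Here $a_i,\phi_i$ are viewed as functions on $\R$ supported in $I_i$, and
$\Lambda$ is given by the same integral as in Section 2. Since
$\sum\chi_i^4=1$,
$$
\sum_ia_i^2(\phi_i^2)_x
=m_x^2\sum_i\Big(\chi_i^4(\nu^2)_x+\frac12(\chi_i^4)_x\nu^2\Big)
=m_x^2(\nu^2)_x .
$$
Therefore (\ref{dLambda}) and (\ref{dH0}) give
\begin{equation}\label{dH}
\frac d{dt}H[v]=\sum_iE_i[v],
\end{equation}
where
\begin{align*}
E_i[v]={}&\int\chi_i^4Z[v]\,dx+2\Lambda(\D a_i,a_i;\phi_i,\phi_i)\\
&+2\Lambda(a_i,\D a_i;\phi_i,\phi_i)+4\Lambda(a_i,a_i;\D\phi_i,\phi_i).
\end{align*}
The sums converge absolutely and locally uniformly in time, because
$v\in C(\R;H^\infty)$ and all coefficients are bounded. We express $\D\phi_i$
by means of (\ref{nu}). Then $E_i$ is, at each time, a quadratic form in the
restriction of $v(t)$ to $I_i$.

\begin{lem}\label{coercive}
There are absolute constants $\sigma$ and $K_1$ for which $H\sim\N$.
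\end{lem}

\begin{proof}
On $J_x$ we have
$\|\nu\|_\infty^2\lesssim\ell(x)\int_{J_x}(\nu_x^2+\kappa^2\nu^2)$. Hence
$\int m^2\nu^2\lesssim\N$ by (\ref{m}). It follows that
\begin{equation}\label{interp}
\int\kappa^2\nu^2=-\int\big((\kappa^2\nu)_x+2m\kappa^2\nu\big)v
\lesssim\N^{1/2}\|\kappa^2v\|_2 .
\end{equation}
Next, write $a_i=(\chi_im)_x-(\chi_i)_xm$ and apply Lemma \ref{quad},
rescaled to $I_i$. For small $\sigma$, (\ref{m}) gives
$\rho_i\int_{I_i}m^2\lesssim\sigma$. Thus, with constants independent of
$\sigma$,
$$
|\Lambda(a_i,a_i;\phi_i,\phi_i)|
\lesssim\Big(\rho_i\int_{I_i}m^2\Big)\int_{I_i}(\nu_x^2+\rho_i^{-2}\nu^2)
\lesssim\int_{I_i}(\sigma\nu_x^2+\sigma^{-1}\kappa^2\nu^2).
$$
We fix $\sigma$ so small that
$H\geq\int(\frac12\nu_x^2-C\kappa^2\nu^2+K_1\kappa^4v^2)$, with $C$
independent of $K_1$. By (\ref{interp}) and Young's inequality,
$H\geq\frac14\N$ when $K_1$ is large. The bound $H\lesssim\N$ follows from
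the same estimates.
\end{proof}

\subsection{The Trace Estimate}

Let $\N_i$ be defined as $\N$, with the integral restricted to $I_i$.

\begin{prop}\label{trace}
At each time, the trace norm of $E_i$ on $H^2(I_i)$, equipped with the norm
$\N_i^{1/2}$, satisfies
$$
\|E_i\|_\tr\lesssim\rho_i^{-3}+\int_{I_i}(e+F_*^2)\,dx .
$$
\end{prop}

\begin{proof}
We rescale $B_i$ to $B(0,1)$ and drop the index $i$. Under this scaling $v$
is unchanged, $m,\kappa,\nu$ are multiplied by $\rho$, $q,V,g$ by $\rho^2$,
$r$ by $\rho^4$ and $F$ by $\rho^5$. The forms $\N_i$ and $E_i$ are
multiplied by $\rho^3$ and $\rho^6$. In the new variables $\kappa\sim1$. We
take all norms on $I$ and put
$$
M=1+\|q\|_2+\|F\|_2+\|r\|_2+\|g_{xx}\|_2 .
$$
It suffices to show that $\|E\|_\tr\lesssim M^2$. Indeed, in the original
variables this reads
$$
\|E_i\|_\tr\lesssim\rho_i^{-3}
+\int_{I_i}(q^2+\rho_i^6F^2+\rho_i^4r^2+\rho_i^4g_{xx}^2)\,dx,
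$$
and we conclude by $\rho_i\leq1$ and $|r|\lesssim\rho_i^{-4}+F_*$.

{\bf Part 1:} the coefficients. We have $\|m\|_2\lesssim1$, and so
$\|m\|_\infty^2\lesssim\|m\|_{H^1}$. Also $\|m_x\|_2\lesssim
1+\|q\|_2+\|m\|_\infty$ by (\ref{m}). Hence
\begin{equation}\label{mM}
\|m_x\|_2+\|m\|_\infty^2+\|m^3\|_2\lesssim1+\|q\|_2\leq M .
\end{equation}
The equation in (\ref{r}) gives first $\|r_x\|_1\lesssim M$, then
$\|r\|_\infty\lesssim M$, and then $\|r_x\|_2\lesssim M$. With (\ref{V}) we
get $\|b\|_\infty\lesssim M$ and $\|b_x\|_2\lesssim M^{3/2}$. The terms of
highest degree in $p_1$ are multiples of $m^3m_x$, and we obtain
$$
\|p_1\|_1+\|p_2\|_1+\|p_3\|_2\lesssim M^2 .
$$

{\bf Part 2:} the form $\int\chi^4Z[v]$. Since $v_x=\nu+2mv$, we have
$\|v_x\|_1\lesssim\N^{1/2}$. Hence the functionals $\nu(x)$ and $v(x)$ have
norm $\lesssim1$, and $v_x(x)$ has norm $\lesssim1+|m(x)|$. The terms other
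than $p_3v\nu_x$ therefore have total trace norm
$$
\lesssim\|p_1\|_1+\|p_2\|_1+\int_I\big((1+|m|)^2+|q|(1+|m|)\big)\lesssim M^2 .
$$
For the remaining term we write
$$
\int_I\chi^4p_3v\nu_x=v(-1)\int_I\chi^4p_3\nu_x
+\int_Iv_x(y)\Big(\int_y^1\chi^4p_3\nu_x\,dx\Big)dy .
$$
Its trace norm is $\lesssim\|p_3\|_2\int_I(1+|m|)\lesssim M^2$.

{\bf Part 3:} the terms with $\D a$. By (\ref{Leib}) and
$\D m=2(m^3)_x-6Vm_x+r$,
$$
\D a=2\chi(m^3)_{xx}+\chi(r-6Vm_x)_x+m_x\D\chi+3(\chi_xm_{xx})_x .
$$
We move the derivatives outside by Leibniz's rule. In view of (\ref{mM}),
this gives $\D a=h_0+\partial_xh_1+\partial_x^2h_2$ with
$h_j\in C_c^\infty(I)$ and $\|h_j\|_2\lesssim M$. Further,
$\|a\|_2\lesssim M$ and $\|\phi\|_{H^1}\lesssim\N^{1/2}$. Lemma \ref{quad}
with $k\leq2$ bounds the trace norm of both terms by $CM^2$.

{\bf Part 4:} the term with $\D\phi$. We have
$\D\phi=\partial_x\psi_1+\psi_0$, where
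$$
\psi_1=3\chi_x\nu_x,\qquad\psi_0=\nu\D\chi+\chi(6U\nu_x-6V_x\nu-bv).
$$
These depend linearly on $v$, with $\|\psi_1\|_2\lesssim\N^{1/2}$ and
$\|\psi_0\|_2\lesssim M\N^{1/2}$. By Lemma \ref{quad} with $k=1$, the form
$\Lambda(a,a;\partial_x\psi_1,\phi)$ has trace norm
$\lesssim\|a\|_2^2\lesssim M^2$. In $\Lambda(a,a;\psi_0,\phi)$ we write the
first argument as $(\chi m)_x-\chi_xm$. The same lemma then gives the bound
$C\|m\|_2\|a\|_2M\lesssim M^2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{volume}.}\quad
Let $v_1,\dots,v_d$ be independent solutions of (\ref{v}) in $H^\infty$, and
let $\Gamma(t)$ be their Gram determinant with respect to $H$. If
$e_1,\dots,e_d$ is an $H$-orthonormal basis of their span at time $t$, then
(\ref{dH}) gives
$$
\frac d{dt}\log\Gamma=\sum_i\sum_{j=1}^dE_i[e_j].
$$
By Lemma \ref{coercive} and the bounded overlap, $\sum_i\N_i\lesssim H$. In
particular, restriction to $I_i$ is bounded from the norm $H^{1/2}$ to the
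norm $\N_i^{1/2}$. Consequently
$$
\sum_j|E_i[e_j]|\lesssim\|E_i\|_\tr\,\beta_i,\qquad
\beta_i=\min\Big\{1,\sum_j\N_i[e_j]\Big\},\qquad\sum_i\beta_i\lesssim d .
$$
We insert Proposition \ref{trace}. The integrals over $I_i$ contribute
$\lesssim\int_Xe\,dx$, and it remains to estimate $\sum\rho_i^{-3}\beta_i$.
The boxes with $R(z_i)\geq\frac12$ have $\rho_i\sim1$, and at a given time
there are $\lesssim L$ of them. They contribute $\lesssim\min\{d,L\}$. On the
other boxes $R<1$ and $\rho_i^{-3}\sim\int_{I_i}R^{-4}dx$. Therefore, by
Proposition \ref{count},
$$
\Big|\log\frac{\Gamma(T)}{\Gamma(0)}\Big|\lesssim
\int_{-1}^{T+1}\!\!\int_Xe\,dxdt+T\min\{d,L\}.
$$

Finally, $1\leq\kappa\lesssim R_*^{-1}$, and (\ref{mM}) bounds $m$ in $H^1$
on unit intervals in terms of $R_*$ and $\sup_t\|q\|_2$. Thus multiplication
by $m$ is bounded on $L^2$ and on $H^1$. Hence $H[v]$ is equivalent to
$\|v\|_{H^2}^2$, with constants that depend only on these two quantities.
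Passing from $H$ to the $H^2$ norm changes $\log\Gamma$ by at most $C_*d$.
Since $H^\infty$ is dense in $H^2$, we obtain the required bound for
$\omega_d(Y)=\omega_d(W(T))$.\hfill$\Box$

\section{Dimension of the Global Attractor}

\subsection{The Upper Bound}

In this subsection we prove Theorem \ref{rough}. By scaling we take
$\gamma=1$, so that $G_s=\|f\|_{H^s}$. Short circles with small forces are
treated separately.

\begin{lem}\label{short}
There is an absolute $c_2>0$ such that $\A$ has at most one point if
$L^3\leq2C_0$ and $\G\leq c_2L^{-3}$.
\end{lem}

\begin{proof}
For $L\lesssim1$ and $f$ of zero mean, the Cauchy-Schwarz inequality gives
$$
\|\partial_x(\partial_x^3+1)^{-1}f\|_\infty\lesssim L^{\frac32+s}\|f\|_{H^s}.
$$
By hypothesis the right-hand side is at most $c_2^{1/6}$. We use the same
estimate with $s=0$ for the nonlinear term. It follows that
$u\mapsto(\partial_x^3+1)^{-1}(f-uu_x)$ is a contraction on a small ball of
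the zero mean Lipschitz functions. So there is a stationary solution
$u_*\in H^2$ with $\|\partial_xu_*\|_\infty\leq1$. For a solution $u$ in
$\A$, the difference $w=u-u_*$ satisfies
$$
\frac d{dt}\|w\|_2^2=-2\|w\|_2^2-\int w^2\partial_xu_*\leq-\|w\|_2^2 .
$$
Since $w$ is bounded as $t\to-\infty$, it vanishes.
\end{proof}

From now on we assume that $L^3>2C_0$ or $L^{-3}\lesssim\G$. For $u_0\in\A$
let $u(t)=S(t)u_0$ and $q=-u/6$. The linearization of $S(T)$ at $u_0$ is
$S'(T,u_0)=e^{-T}W(T)$.

\begin{lem}\label{omega}
There are $A\lesssim\G$ and $T_0$ such that, in $H^{-2}$,
$$
\omega_d(S'(T,u_0))\leq e^{T(A-d/3)}\qquad
\mbox{for all } u_0\in\A,\ T\geq T_0,\ d\geq1 .
$$
\end{lem}

\begin{proof}
Let $\lambda=\max\{(2C_0)^{-1},L^{-3}\}$ and
$N=N_0\max\{1,G_s\}^{2/(3+2s)}$, and put $h=\partial_x^{-3}Q_Nf$. Then
$$
\|h\|_\infty+\|h_x\|_\infty\lesssim N^{-\frac32-s}G_s\leq N_0^{-\frac12}.
$$
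We fix the absolute constant $N_0$ so that $\|h_x\|_\infty\leq1$ and so that
$g=-h/6$ satisfies the hypothesis of Theorem \ref{volume}. Since $s\geq-1$,
$$
\|P_Nf\|_2^2+\|h\|_{H^2}^2\lesssim N^{-2s}G_s^2\lesssim\G .
$$
The function $y=u-h$ solves $\D y+yy_x+(hy)_x+y=P_Nf-h-hh_x$. Hence
$\frac d{dt}\|y\|_2^2+\|y\|_2^2\lesssim\G^{1/2}\|y\|_2$. As $y$ is bounded on
$\R$, we get $\|u(t)\|_2^2\lesssim\G$ for all $t$.

Now (\ref{q}) holds with $F=(u-P_Nf)/6$. For $T\geq1$, the integral in
Theorem \ref{volume} is thus $\lesssim\G T$. The second term there is at most
$Td/2$ if $L^3>2C_0$, and at most $C_0L^{-3}T\lesssim\G T$ otherwise. The
constant $C_*$ is uniform on $\A$. Altogether,
$$
\log\omega_d(S'(T,u_0))\leq C\G T-\tfrac12Td+C_*d,
$$
and we take $T_0=\max\{1,6C_*\}$.
\end{proof}

\begin{lem}\label{diff}
For fixed $T$, uniformly for $u_0,\tilde u_0\in\A$,
$$
\|S(T)\tilde u_0-S(T)u_0-S'(T,u_0)(\tilde u_0-u_0)\|_{H^{-2}}
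=o(\|\tilde u_0-u_0\|_{H^{-2}}).
$$
\end{lem}

\begin{proof}
The difference $w=\tilde u-u$ solves $\D w-6(qw)_x+w=-ww_x$. For a solution
$v$ of (\ref{v}) we have
$\frac d{dt}\big(e^t\int wv\big)=\frac12e^t\int w^2v_x$. By duality, for
$0\leq t\leq T$,
$$
\|w(t)-e^{-t}W(t)w(0)\|_{H^{-2}}\leq C_{\A,T}\int_0^t\|w\|_2^2\,dt'
\leq C_{\A,T}\int_0^t\|w\|_{H^2}\|w\|_{H^{-2}}\,dt' .
$$
Gronwall's inequality gives
$\|w(t)\|_{H^{-2}}\leq C_{\A,T}\|w(0)\|_{H^{-2}}$. Since $\A$ is compact in
$H^2$, $\|w\|_{H^2}$ tends to zero uniformly with $\|w\|_{H^{-2}}$. The lemma
follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{rough}.}\quad
We work in $H^{-2}$. Fix an integer $n>6A$, take $T\geq T_0$ so large that
$\theta=e^{-T/6}<\frac16$, and let $s_1\geq s_2\geq\cdots$ be the min-max
singular values of $S'=S'(T,u_0)$. Recall that
$\omega_d(S')=s_1\cdots s_d$, also for noncompact operators
\cite[Chapter V]{Te}. By Lemma \ref{omega}, $s_n\leq\omega_n^{1/n}\leq\theta$.

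Let $k<n$ be the number of $s_j$ which exceed $\theta$. The image of the unit
ball under $S'$ lies within distance $\theta$ of an ellipsoid with semi-axes
$s_1,\dots,s_k$. This ellipsoid is covered by
$C_n\omega_k\theta^{-k}\leq C_ne^{TA}$ balls of radius $\theta$. Let $\delta$
be small, independently of $u_0$. By Lemma \ref{diff}, the image under $S(T)$
of a ball of radius $\delta$ in $\A$ is covered by $C_ne^{TA}$ balls of
radius $3\theta\delta$. Hence it is covered by as many balls of radius
$6\theta\delta$ with centers in $\A$.

We iterate this and use $S(T)\A=\A$. Then $\A$ is covered by
$C_\delta(C_ne^{TA})^j$ balls of radius $(6\theta)^j\delta$. In the same way,
$\A$ is covered by this number of sets whose first $j$ images under $S(T)$
all have diameter at most $2\delta$. Consequently the fractal dimension of
$\A$ in $H^{-2}$ and the entropy are at most
$$
\frac{TA+\log C_n}{T/6-\log6}\qquad\mbox{and}\qquad\frac{TA+\log C_n}T
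$$
respectively. As $T\to\infty$, these tend to $6A$ and $A$. On $\A$ we have
$\|\tilde u_0-u_0\|_2\leq C_\A\|\tilde u_0-u_0\|_{H^{-2}}^{1/2}$. So
$\dim_F\A\leq12A$ in $L^2$, and the entropy is the same in both metrics.
\hfill$\Box$

\medskip
For $f\in L^2$ the global attractor is compact in $H^3$ by \cite{Goubet,GR}.
Its orbits are continuous in $L^2$, hence in $H^2$. Thus Theorem
\ref{main}(i) follows. The same remark applies to the attractors of
\cite{LW}, which are compact in $H^{s+3}\subset H^2$.

\subsection{The Lower Bound}

By scaling we may take $\gamma=\frac14$. We construct a stationary solution
made of many unstable bumps. For $q\in C_c^\infty(X)$ let
$\B_qw=-w_{xxx}+6(qw)_x$, acting in complex $L^2$ with domain $H^3$. The
second term is compact from $H^3$ to $L^2$. So for ${\rm Re}\,\mu>0$ the
operator $\mu-\B_q$ is Fredholm of index zero. It is invertible when
${\rm Re}\,\mu$ is large, and hence the spectrum in this half-plane is
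discrete.

We begin with a single bump on $\R$. The functions
$e^{x/2}\cos(\sqrt3x/2)$ and $e^{-x}$ solve $v'''+v=0$. At $x=1$, the first
has a negative derivative and is larger than $e^{-2}$. Hence there is a
smooth $v_0$ which equals the first for $x\leq1$, equals the second for
$x\geq2$, and has $v_0'<0$ on $[1,2]$. Put
$$
q_0=\frac{v_0'''+v_0}{6v_0'}\ \mbox{ on }[1,2],\qquad q_0=0\ \mbox{ elsewhere}.
$$
Then $q_0\in C_c^\infty(\R)$, and the Schwartz function $w_0=v_0'$ satisfies
$\B_{q_0}w_0=w_0$. For $n\geq1$ and $L\geq(2n+1)D$, we define the zero mean
function
$$
q_*(x)=\sum_{j=1}^{2n}(-1)^jq_0(x-jD),\qquad\mbox{and put}\quad\B=\B_{q_*}.
$$

\begin{lem}\label{unstable}
If $D$ is a sufficiently large absolute constant, then $\B$ has at least $n$
eigenvalues with real part greater than $\frac12$, counted with algebraic
multiplicity.
\end{lem}

\begin{proof}
Fix a circle $|\mu-1|=\eta<\frac12$ which avoids the spectra of
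$\B_{q_0},\B_{-q_0}$ and $\B_0$ on $\R$. Take a partition of unity
$\{\theta_k\}$ on $X$ with bounded overlap, with supports of length at most
$D/2$, and with the first three derivatives $O(D^{-1})$. Each support meets
at most one bump. So for $\mu$ on the circle,
$$
\|w\|_{H^3}^2\lesssim\sum_k\|\theta_kw\|_{H^3}^2
\lesssim\sum_k\|(\mu-\B)\theta_kw\|_2^2
\lesssim\|(\mu-\B)w\|_2^2+D^{-2}\|w\|_{H^2}^2 .
$$
For large $D$ this gives $\|(\mu-\B)^{-1}\|\lesssim1$, uniformly in $n$ and
$L$.

Now cut off $w_0$ smoothly to $(-D/2,D/2)$ and translate it by $2jD$,
$j=1,\dots,n$. These functions have disjoint supports, and every $w$ in their
span satisfies $\|(\B-1)w\|_2\lesssim D^{-1}\|w\|_2$. We integrate
$$
(\mu-\B)^{-1}w=\frac w{\mu-1}+\frac{(\mu-\B)^{-1}(\B-1)w}{\mu-1}
$$
around the circle. The Riesz projection $\Pi$ then satisfies
$\|\Pi w-w\|_2\lesssim D^{-1}\|w\|_2$ on this $n$-dimensional space. Hence
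its rank is at least $n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(ii).}\quad
Let $u_*=-6q_*$ and $f=\partial_x^3u_*+u_*\partial_xu_*+\frac14u_*$. Then $f$
is smooth and has zero mean, and $u_*$ is a stationary solution. The bumps
have disjoint supports, so $G_0^2=C_2n$ with an absolute $C_2$.

For a small $t>0$, the map $S(t)$ is smooth near $u_*$ in $L^2$, since it is
constructed by contraction in Bourgain spaces \cite{B,KPV,Goubet,GR}. Its
derivative at $u_*$ is $e^{-t/4}e^{t\B}$. To locate the essential spectrum,
we introduce the compact operator
$\mathcal K=(1-\partial_x^2)^{-1/2}q_*(1-\partial_x^2)^{-1/2}$. We have
$\B^*+\B=6q_*'$ and, modulo compact operators,
$$
\B^*\mathcal K+\mathcal K\B\equiv[\partial_x^3,\mathcal K]\equiv-3q_*' .
$$
Thus $\B^*(1+2\mathcal K)+(1+2\mathcal K)\B$ is compact. Integrating in time,
we see that $(e^{t\B})^*e^{t\B}-1$ is compact. So the derivative of $S(t)$
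has essential spectral radius at most $e^{-t/4}$.

We may therefore choose $1<a<e^{t/4}$ such that the spectrum of the
derivative does not meet the circle of radius $a$. The spectral subspace
outside this circle is finite-dimensional, and its dimension is at least $n$
by Lemma \ref{unstable}. This is also true in the zero mean space on $\T_L$,
because generalized eigenfunctions of $\B$ with nonzero eigenvalue lie in the
range of $\B$.

By the strong unstable manifold theorem \cite[Section 5]{HPS}, there is a
Lipschitz graph through $u_*$, over a ball of this subspace, all of whose
points have a backward orbit converging to $u_*$. Such points belong to $\A$.
Hence $\dim_H\A\geq n$. Taking $n=\lfloor G^2/C_2\rfloor$ completes the proof
of Theorem \ref{main}.\hfill$\Box$

\end{document}
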